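\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}
\newcommand{\lact}{\triangleright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\newcommand{\3}{_{(3)}}
\newcommand{\fa}{f^{(1)}}
\newcommand{\fb}{f^{(2)}}

\title[Depth two extensions and weak Hopf algebras]
{Depth two extensions and weak Hopf algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kadison and Nikshych proved that in the Jones tower
$N\into M\into M_1\into M_2$ of a suitable depth two Markov extension, the
centralizers $A=C_{M_1}(N)$ and $B=C_{M_2}(M)$ are dual semisimple weak Hopf
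algebras, with $N=M^A$, $M_1\cong M\# A$ and $M_2\cong M_1\# B$. We give a short
proof of this theorem. A dimension count puts $A$ and $B$ in duality. The duality
yields one formula for the comultiplication, from which we read off the weak
bialgebra axioms and the smash product decomposition. The antipode is the adjoint
with respect to the Frobenius homomorphism, corrected by an element of $B$. The
argument needs no Markov trace, no bialgebroids and no existence theorem for
antipodes.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

An algebra $M$ with a subalgebra $N$ embeds by left multiplication in
$M_1=\End(M_N)$. In turn $M_1$ embeds in $M_2=\End((M_1)_M)$, and so on up the
Jones tower. For an extension of depth $2$, the tower is governed by the
centralizers $A=C_{M_1}(N)$ and $B=C_{M_2}(M)$. Szyma\'nski \cite{S} showed that
these are dual Hopf algebras when $N\subseteq M$ is a finite index subfactor and
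$U=C_M(N)$ is trivial. Nikshych and Vainerman \cite{NV} allowed $U$ to be
non-trivial and found weak Hopf algebras in the sense of \cite{BNSz}.

Kadison and Nikshych \cite{KN} carried the result over to algebras over an
arbitrary field. Under hypotheses recalled below, they proved that $A$ and $B$ are
dual semisimple weak Hopf algebras and that the tower consists of smash products:
\begin{equation}
\label{tower}
\begin{array}{ccccccc}
N & \into & M & \into & M_1 & \into & M_2\\
\| & & \| & & \uparrow{\scriptstyle\cong} & & \uparrow{\scriptstyle\cong}\\
M^A & \into & M & \into & M\# A & \into & M\# A\# A^*.
\end{array}
\end{equation}
They pair $A$ with $B$ by means of the trace and the Jones idempotents. They then
check the axioms by computing in $C_{M_2}(N)$ with an auxiliary conditional
expectation, a commuting square and the Pimsner--Popa identities.

The closest earlier work to ours is a second and more general proof by Kadison and
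Szlach\'anyi \cite{KS}. From depth two quasibases they construct dual bialgebroids
over $U$, together with their actions. These become weak Hopf algebras when the
extension is Frobenius and $U$ is separable \cite[Section 9]{KS}. The briefest
account of this route that we know is in \cite{K}. It takes the bialgebroid from
\cite{KS}, converts it into a weak bialgebra, and obtains the antipode from
Vecserny\'es's version \cite{V} of the Larson--Sweedler theorem. B\"ohm and
Szlach\'anyi \cite{BSz} treat Frobenius extensions by way of Hopf algebroids. There
are also proofs for operator algebras \cite{D,DK,P} and, in the irreducible case, a
version for finite tensor categories \cite{GP}.

Here we prove the theorem of \cite{KN} directly, in three steps.
\begin{enumerate}
\item The depth $2$ condition embeds $B$ in $A^*$, and $A\cong B$ as vector spaces
for every Frobenius extension. Hence $B\cong A^*$, so $A$ is a coalgebra with
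nothing to check.
\item The duality computes $\Delta(a)$ from \emph{any} expression of $am$ as an
element of $MA$. Substituting obvious expressions gives the weak bialgebra axioms
and the isomorphism $M\otimes_U A\cong M_1$.
\item The adjoint of the identity $a(pm)=a\1(p)\,a\2(m)$ gives a left convolution
inverse of $\id_A$, in the weak sense. The identity $aE=a(1)E$ for the Frobenius
homomorphism $E$ gives a right one. Associativity of convolution does the rest.
\end{enumerate}
Thus no structure over $U$ has to be built, dualized and converted into one over
the field. Nor do we have to show that the antipode reverses products or
coproducts.

We claim no novelty for the statement, and several ingredients are borrowed.
Defining $\Delta$ by a pairing is the method of \cite{S,NV,KN}. From \cite{KS} come
the action of $A$ by evaluation, the use of $U$-valued pairings, and the counit
$a\mapsto\psi(a(1))$ for a Frobenius form $\psi$ of index one. The right side of our
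formula (\ref{key}) is the splitting of a tensor product over $U$ used in
\cite[Section 9]{KS} and \cite{Sz}. The linear isomorphism $A\cong B$ is the usual
Fourier transform, and adjoints serve as Hopf algebroid antipodes in \cite{BSz}. Our
right inverse is given by the classical formula of Larson and Sweedler \cite{LS}.

The rest of this section fixes notation and states the theorem. Section~2
establishes the duality and the formula for $\Delta$. Section~3 verifies the axioms,
and Section~4 treats the actions. An appendix checks that our pairing is the one
in \cite{KN}, so that we obtain the same weak Hopf algebras and the same actions.

\subsection*{Weak Hopf algebras}

Algebras are unital over a field $k$. Repeated indices are summed, and
$\Delta(h)=h\1\otimes h\2$. Let $H$ be a finite dimensional algebra which is also a
coalgebra. Put
\[
\eps_t(h)=\eps(1\1h)1\2,\qquad \eps_s(h)=1\1\eps(h1\2),\qquad H_t=\eps_t(H),
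\]
and let $(F*G)(h)=F(h\1)G(h\2)$ be the convolution product on $\End_k H$, which is
associative. Then $H$ is a \emph{weak bialgebra} if, for all $g,h,h'\in H$,
\begin{gather}
\Delta(gh)=\Delta(g)\Delta(h),\label{W1}\\
(\Delta\otimes\id)\Delta(1)=(\Delta(1)\otimes1)(1\otimes\Delta(1))
 =(1\otimes\Delta(1))(\Delta(1)\otimes1),\label{W2}\\
\eps(hgh')=\eps(hg\1)\eps(g\2h')=\eps(hg\2)\eps(g\1h').\label{W3}
\end{gather}
It is a \emph{weak Hopf algebra} if moreover there is $S\in\End_kH$, the antipode,
with
\begin{equation}
\label{W4}
\id*S=\eps_t,\qquad S*\id=\eps_s,\qquad S*\id*S=S.
\end{equation}
We quote two general facts from \cite{BNSz}. First, the antipode is unique, and
transposing all the structure maps makes $H^*$ a weak Hopf algebra. Second, there
is Maschke's theorem \cite[3.13]{BNSz}: if some $l\in H$ satisfies $\eps_t(l)=1$ and
$hl=\eps_t(h)l$ for all $h$, then $H$ is a separable, hence semisimple, algebra.

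An \emph{$H$-module algebra} is an algebra $R$ with a left $H$-module structure such
that $h\cdot(rr')=(h\1\cdot r)(h\2\cdot r')$ and $h\cdot1=\eps_t(h)\cdot1$. Its
invariants are
\[
R^H=\{r\in R\mid h\cdot r=\eps_t(h)\cdot r\text{ for all }h\in H\}.
\]
The \emph{smash product} $R\# H$ is $R\otimes_{H_t}H$, where $z\in H_t$ acts on $R$
by $r\mapsto r(z\cdot1)$, with the product $(r\# h)(r'\# g)=r(h\1\cdot r')\# h\2g$.

\subsection*{Frobenius extensions}

Let $M/N$ be a \emph{Frobenius extension}. Thus we are given an $N$-bimodule map
$E:M\to N$ and finitely many $x_i,y_i\in M$, its dual bases, with
\begin{equation}
\label{frob}
E(mx_i)y_i=m=x_iE(y_im)\qquad(m\in M).
\end{equation}
The extension is \emph{strongly separable} if $E(1)=1$ and $x_iy_i=\lambda^{-1}1$
for a non-zero scalar $\lambda$. For other extensions we set $\lambda=1$.

We regard $M$ as a subalgebra of $M_1=\End(M_N)$. For $x\in M_1$ and $m\in M$, the
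symbol $x(m)$ is the value of $x$ at $m$, while $xm$ or $x\cdot m$ is the product in
$M_1$. So $x(m)=(xm)(1)$. As an element of $M_1$, the map $E$ is also written $e_1$.
Right $N$-linearity and (\ref{frob}) give
\begin{equation}
\label{xe}
xme_1=x(m)e_1,\qquad x=x(x_i)e_1y_i.
\end{equation}
Hence $m\otimes m'\mapsto me_1m'$ is an isomorphism of $M$-bimodules
$M\otimes_NM\to M_1$, with inverse $x\mapsto x(x_i)\otimes y_i$.

The map $E_M(me_1m')=\lambda mm'$ has dual bases $\lambda^{-1}x_ie_1$, $e_1y_i$, so
$M_1/M$ is again Frobenius. Repeating the construction gives $M_2=M_1e_2M_1$, where
$e_2=E_M$, and $E_{M_1}(xe_2x')=\lambda xx'$. We write $y\lact x$ for the value of
$y\in M_2$ at $x\in M_1$. As in (\ref{xe}),
\begin{equation}
\label{ye}
yxe_2=(y\lact x)e_2,\qquad\text{so}\qquad y\lact x=\lambda^{-1}E_{M_1}(yxe_2).
\end{equation}

By their definitions, $A$ is the algebra of $N$-bimodule endomorphisms of $M$, and
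$B$ is the algebra of $M$-bimodule endomorphisms of $M_1$. In particular
$e_1\in A$ and $e_2\in B$. Bimodule maps preserve centralizers, so $a(U)\subseteq U$
and $b\lact A\subseteq A$ for $a\in A$, $b\in B$. The algebra $V=C_{M_1}(M)$ consists
of the right multiplications $r_u:m\mapsto mu$ with $u\in U$. We have
$U,V\subseteq A$ and $V\subseteq B$.

\begin{theorem}
\label{main}
Let $M/N$ be a Frobenius extension with the following two properties.
\begin{enumerate}
\item[(D)] $M_1=MA$, the linear span of the products $ma$.
\item[(F)] There are a linear form $\psi:U\to k$ and a tensor
$f=\fa\otimes\fb\in U\otimes U$, with summation suppressed, such that
\[
\fa\psi(\fb u)=u=\psi(u\fa)\fb\quad(u\in U),\qquad \fa\fb=1.
\]
\end{enumerate}
Then:
\begin{enumerate}
\item[(i)] $A$ and $B$ are finite dimensional weak Hopf algebras, dual to each other
under
\[
\la a,b\ra=\psi\bigl((b\lact a)(1)\bigr),
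\]
with $A_t=U$ and $B_t=V$.
\item[(ii)] Evaluation makes $M$ an $A$-module algebra and $M_1$ a $B$-module
algebra. For $a\in A$, $b\in B$, $m\in M$ and $x\in M_1$,
\[
a(m)=a\1mS(a\2),\quad b\lact x=b\1xS(b\2),\quad b\lact(ma)=ma\1\la a\2,b\ra.
\]
\item[(iii)] Multiplication gives algebra isomorphisms $M\# A\to M_1$ and
$M_1\# B\to M_2$.
\item[(iv)] If $M/N$ is strongly separable, then $M^A=N$ and $M_1^B=M$, and $A$ and
$B$ are separable algebras. So both are semisimple and cosemisimple.
\end{enumerate}
\end{theorem}

The last formula in (ii) says that $B\cong A^*$ acts on $M\# A$ by the standard dual
action. The theorem therefore contains all of (\ref{tower}).

The extensions of \cite{KN} are strongly separable and have a trace $T$ on $N$ for
which $T_0=T\circ E$ is a trace. They satisfy $E(um)=E(mu)$ for $u\in U$, and
$y_ix_i=\lambda^{-1}1$. The form $T_0|_U$ is non-degenerate, and $U$ is Kanzaki
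separable, which means that (F) holds with $\psi$ the trace of the regular
representation. Finally, depth $2$ means that $E_M$ has dual bases $z_j,w_j$ in $A$
and that $E_{M_1}$ has dual bases in $B$. The equation $x=E_M(xz_j)w_j$ then gives
(D). So all four parts of Theorem \ref{main} apply to these extensions.

From now on $M/N$ satisfies (D) and (F). The letters $a,c,d$ denote elements of $A$,
the letter $b$ an element of $B$, and $m,p,q$ elements of $M$.

\section{Duality for depth 2 extensions}

\begin{lemma}
\label{value}
If $x=m_jd_j$ with $m_j\in M$ and $d_j\in A$, then
\[
(b\lact x)(1)=m_j\fa\la\fb d_j,b\ra.
\]
\end{lemma}

\begin{proof}
Let $u_j=(b\lact d_j)(1)\in U$. Since $b$ is left $M$-linear, the left side is
$m_ju_j$ and the right side is $m_j\fa\psi(\fb u_j)$. These agree by (F).
\end{proof}

\begin{proposition}
\label{duality}
$A$ and $B$ are finite dimensional, and the pairing is non-degenerate.
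\end{proposition}

\begin{proof}
The finitely many elements $e_1y_i$ generate $M_1$ as a left $M$-module, and $U$ is
finite dimensional by (F). So (D) provides a finite dimensional subspace
$A_0=UA_0$ of $A$ with $M_1=MA_0$. Suppose $\la A_0,b\ra=0$. By Lemma \ref{value},
$(b\lact x)(1)=0$ for every $x\in M_1$. Then $(b\lact x)(m)=(b\lact(xm))(1)=0$ for
all $x$ and $m$, that is, $b=0$. Thus the pairing embeds $B$ in $A_0^*$.

An $M$-bimodule map on $M\otimes_NM$ is determined by its value at $1\otimes1$, and
this value may be any element commuting with $N$. So $b\mapsto b\lact e_1$ is a
linear bijection $B\to A$. Therefore $\dim A=\dim B\le\dim A_0$. This forces $A_0=A$
and makes $B\to A^*$ bijective.
\end{proof}

Being the dual of the algebra $B$, the space $A$ is now a coalgebra:
\[
\la a\1,b'\ra\la a\2,b\ra=\la a,b'b\ra,\qquad \eps(a)=\la a,1\ra=\psi(a(1)).
\]
The definition of the pairing gives $\la b\lact a,b'\ra=\la a,b'b\ra$, whence
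\begin{equation}
\label{standard}
b\lact a=a\1\la a\2,b\ra.
\end{equation}

Everything that follows rests on the next formula.

\begin{proposition}
\label{formula}
Whenever $am=m_jd_j$ with $m_j\in M$ and $d_j\in A$, we have
\begin{equation}
\label{key}
a\1(m)\otimes a\2=m_j\fa\otimes\fb d_j\qquad\text{in }M\otimes A.
\end{equation}
Consequently, for all $a\in A$ and $m,p\in M$,
\begin{equation}
\label{commute}
am=a\1(m)\,a\2,\qquad a(mp)=a\1(m)\,a\2(p).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{standard}) and Lemma \ref{value}, for every $b\in B$,
\[
a\1(m)\la a\2,b\ra=(b\lact a)(m)=(b\lact(am))(1)=m_j\fa\la\fb d_j,b\ra.
\]
Non-degeneracy gives (\ref{key}). By (D), every $am$ has such an expression.
Multiplying the two legs of (\ref{key}) and using $\fa\fb=1$, we get the first
identity of (\ref{commute}). The second is its value at $p$.
\end{proof}

\begin{corollary}
\label{tensor}
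Multiplication $M\otimes_UA\to M_1$ is bijective.
\end{corollary}

\begin{proof}
It is onto by (D). If $m_jd_j=0$, then (\ref{key}) with $a=0$ gives
$m_j\fa\otimes\fb d_j=0$. The image of this tensor in $M\otimes_UA$ is
$m_j\otimes d_j$.
\end{proof}

\section{Weak Hopf algebra axioms for the centralizers}

\begin{proposition}
\label{bialgebra}
$A$ is a weak bialgebra, and its counital maps are given by
\begin{equation}
\label{counital}
\eps_t(a)=a(1),\qquad \eps_s(a)(m)=m\fa\psi(a(\fb)).
\end{equation}
In particular $A_t=U$.
\end{proposition}

\begin{proof}
A tensor in $A\otimes A$ is determined by evaluating its first leg at all $m\in M$.
So (\ref{key}) can be used to compute $\Delta$.

For $v\in V$, apply (\ref{key}) to $vm=mv$. The result is
\[
\Delta(1)=r_{\fa}\otimes\fb,\qquad \Delta(v)=\Delta(1)(1\otimes v).
\]
Hence $(\Delta\otimes\id)\Delta(1)=(\Delta(1)\otimes1)(1\otimes\Delta(1))$. The two
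factors commute because $U$ commutes with $V$. This proves (\ref{W2}).

Next apply (\ref{key}) to the expressions
\[
am=a\1(m)\,a\2,\qquad acm=a\1(c\1(m))\,a\2c\2,
\]
both supplied by (\ref{commute}). We get $\Delta(a)=\Delta(1)\Delta(a)$ and
$\Delta(ac)=\Delta(1)\Delta(a)\Delta(c)$. Together these prove (\ref{W1}).

Finally fix $c$ and let $u=c(1)\in U$, so that $\eps(dc)=\psi(d(u))$ for all $d$.
From $\Delta(a)=\Delta(1)\Delta(a)$ we get
\[
a\1(m)\,\eps(a\2c)=a\1(m)\fa\psi(\fb a\2(u))=a\1(m)\,a\2(u)=a(mu).
\]
Since $au\in A$, we may also apply (\ref{key}) to $au=1\cdot(au)$. This gives
$a\1(u)\otimes a\2=\fa\otimes\fb au$, to which we apply $\psi\otimes\id$. The two
computations show that
\begin{equation}
\label{slices}
a\1\eps(a\2c)=ar_u,\qquad \eps(a\1c)a\2=au.
\end{equation}
The operators $ar_u$, $au$ and $ac$ all have the value $a(u)$ at $1$. So for each
$a'\in A$ the form $d\mapsto\eps(a'd)=\psi(a'(d(1)))$ agrees on them, which is
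(\ref{W3}).

The formula for $\eps_t$ is the second identity of (\ref{slices}) with $a=1$. The
formula for $\eps_s$ follows from $\Delta(1)=r_{\fa}\otimes\fb$.
\end{proof}

To construct the antipode we take adjoints for the bilinear map
$(p,q)\mapsto E(pq)$. By (\ref{frob}), this map is non-degenerate in each variable.

\begin{lemma}
\label{adjoint}
There is an injective linear map $A\to A$, $a\mapsto a^\dagger$, such that
\begin{equation}
\label{dagger}
ua^\dagger=(ar_u)^\dagger\quad(u\in U),\qquad
ma^\dagger=a\1^\dagger\cdot a\2(m)\quad(m\in M).
\end{equation}
\end{lemma}

\begin{proof}
Put $a^\dagger(q)=x_iE(a(y_i)q)$. Then
\[
E(p\,a^\dagger(q))=E\bigl(a(E(px_i)y_i)\,q\bigr)=E(a(p)\,q).
\]
By non-degeneracy, each of $a$ and $a^\dagger$ is determined by the other through
this relation. The map $a^\dagger$ is visibly right $N$-linear. It is left
$N$-linear because $E(a(p)nq)=E(a(pn)q)$ for $n\in N$. The two identities follow
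from $E(p\,u\,a^\dagger(q))=E(a(pu)q)$ and
\[
E(p\,m\,a^\dagger(q))=E(a(pm)q)=E(a\1(p)\,a\2(m)\,q)
=E\bigl(p\,a\1^\dagger(a\2(m)q)\bigr).\qedhere
\]
\end{proof}

By this lemma and Proposition \ref{duality}, there is $\theta\in B$ with
$\la a^\dagger,\theta\ra=\eps(a)$ for all $a\in A$.

\begin{theorem}
\label{hopf}
$A$ is a weak Hopf algebra with antipode $S(a)=\theta\lact a^\dagger$.
\end{theorem}

\begin{proof}
Apply the $M$-bimodule map $\theta$ to the second identity of (\ref{dagger}):
\begin{equation}
\label{mS}
mS(a)=S(a\1)\cdot a\2(m).
\end{equation}
For $m=1$ this reads $S=S*\eps_t$. By Lemma \ref{value} and the first identity of
(\ref{dagger}),
\[
S(a)(1)=\fa\la\fb a^\dagger,\theta\ra=\fa\eps(ar_{\fb})=\fa\psi(a(\fb)).
\]
So evaluating the operators in (\ref{mS}) at $1$ gives
$\eps_s(a)(m)=S(a\1)(a\2(m))$, by (\ref{counital}). That is, $S*\id=\eps_s$.

Now write $\Delta(e_1)=E\1\otimes E\2$ and put
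$S'(a)=\lambda^{-1}E\1\la aE\2,e_2\ra$. By (\ref{W1}), (\ref{standard}) and
(\ref{xe}),
\[
a\1S'(a\2)=\lambda^{-1}e_2\lact(ae_1)=\lambda^{-1}E_M(a(1)e_1)=a(1).
\]
That is, $\id*S'=\eps_t$. Also $\id*\eps_s=\id$, since
$a\1 1\1\eps(a\2 1\2)=a$ by (\ref{W1}). Therefore
\[
\id*S=\id*S*\eps_t=\id*S*\id*S'=\id*\eps_s*S'=\id*S'=\eps_t,
\]
and $S*\id*S=S*\eps_t=S$. This proves (\ref{W4}).
\end{proof}

By construction, the pairing identifies the algebra $B$ with $A^*$. So $B$ is the
weak Hopf algebra dual to $A$, with
\[
\la a,b\1\ra\la c,b\2\ra=\la ac,b\ra,\qquad \eps(b)=\la1,b\ra,\qquad
\la a,S(b)\ra=\la S(a),b\ra.
\]
Its target map $\id*S$ is the transpose of that of $A$. The element $b\lact1$ lies
in $V\subseteq B$ and acts on $M_1$ by left multiplication. Hence, by
(\ref{standard}),
\[
\la a,\eps_t(b)\ra=\la\eps_t(a),b\ra=\eps(1\1a)\la1\2,b\ra
=\eps((b\lact1)a)=\la a,b\lact1\ra.
\]
Thus
\begin{equation}
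\label{Bt}
\eps_t(b)=b\lact1,\qquad B_t=V,
\end{equation}
and part (i) of Theorem \ref{main} is proved.

\section{Actions and smash products}

The three results of this section are parts (ii), (iii) and (iv) of Theorem
\ref{main}.

\begin{proposition}
\label{actions}
Under evaluation, $M$ is an $A$-module algebra and $M_1$ is a $B$-module algebra.
The three formulas of Theorem \textup{\ref{main}(ii)} hold.
\end{proposition}

\begin{proof}
For $A$, the two axioms are (\ref{commute}) and the first formula of
(\ref{counital}). For $B$, the unit axiom is (\ref{Bt}). By (\ref{standard}) we have
$b\lact(ma)=ma\1\la a\2,b\ra$. If $x=ma$ and $x'=pc$, then $xx'=m\,a\1(p)\,a\2c$, and
so
\begin{align*}
b\lact(xx')&=m\,a\1(p)\,a\2c\1\la a\3c\2,b\ra\\
&=ma\1\,pc\1\,\la a\2,b\1\ra\la c\2,b\2\ra=(b\1\lact x)(b\2\lact x').
\end{align*}
By (D) this holds for all $x,x'\in M_1$. As an identity in $M_2$, it says
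\begin{equation}
\label{commuteB}
bx=(b\1\lact x)\,b\2.
\end{equation}
Lastly, by (\ref{commute}) and $\id*S=\eps_t$,
\[
a\1mS(a\2)=a\1(m)\,a\2S(a\3)=a\1(m)\,a\2(1)=a(m).
\]
The same computation with (\ref{commuteB}) and (\ref{Bt}) gives
$b\1xS(b\2)=b\lact x$.
\end{proof}

\begin{theorem}
\label{smash}
The maps $m\# a\mapsto ma$ and $x\# b\mapsto xb$ are algebra isomorphisms
$M\# A\to M_1$ and $M_1\# B\to M_2$.
\end{theorem}

\begin{proof}
Since $A_t=U$ and $B_t=V$, the underlying spaces are $M\otimes_UA$ and
$M_1\otimes_VB$. The maps are homomorphisms by (\ref{commute}) and (\ref{commuteB}).
The first is bijective by Corollary \ref{tensor}.

The image of the second is a subalgebra containing $M_1$ and $e_2$, so it is all of
$M_2$. This says that the Frobenius extension $M_1/M$ satisfies (D). It also
satisfies (F): as $r_ur_{u'}=r_{u'u}$, we may take the form $r_u\mapsto\psi(u)$ on
$V$ and the tensor $r_{\fb}\otimes r_{\fa}$. Corollary \ref{tensor}, applied to
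$M_1/M$, shows that the second map is bijective.
\end{proof}

\begin{proposition}
\label{invariants}
If $M/N$ is strongly separable, then $M^A=N$ and $M_1^B=M$, and the algebras $A$ and
$B$ are separable.
\end{proposition}

\begin{proof}
By (\ref{counital}), $m$ is invariant exactly when $a(m)=a(1)m$ for all $a\in A$.
Elements of $N$ have this property. Conversely, taking $a=E$ gives $m=E(m)\in N$.
Moreover $ae_1=a(1)e_1=\eps_t(a)e_1$ and $\eps_t(e_1)=E(1)=1$, so $A$ is separable
by Maschke's theorem.

We also have $E_M(1)=E_M(x_ie_1y_i)=\lambda x_iy_i=1$. In view of (\ref{ye}) and
(\ref{Bt}), the same argument applies to $B$, with $e_2=E_M$ in place of $e_1=E$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Appendix: The pairing of a Markov extension}

Let $M/N$ satisfy the hypotheses of \cite{KN} listed after Theorem \ref{main}, and
let $\psi$ be the regular trace of $U$. Put $T_1=T_0\circ E_M$ and
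$T_2=T_1\circ E_{M_1}$. Let $g^{(1)}\otimes g^{(2)}$ be the unique symmetric
separability element of $V$, and let $w=[g^{(1)}T_1(g^{(2)})]^{-1}$. The pairing used
in \cite{KN} is the left side of the following identity.

\begin{proposition}
For all $a\in A$ and $b\in B$, we have $\lambda^{-2}T_2(ae_2e_1wb)=\la a,b\ra$.
\end{proposition}

\begin{proof}
Since $T_0$ is a trace,
\[
T_1(me_1m'\cdot pe_1p')=\lambda T_0(mE(m'p)p')=\lambda T\bigl(E(m'p)E(p'm)\bigr).
\]
The last expression is symmetric in the two factors, so $T_1$ is a trace. The same
argument shows that $T_2$ is a trace. For $u\in U$, formula (\ref{xe}) gives
\[
T_1(r_u)=T_1(x_iue_1y_i)=\lambda T_0(y_ix_iu)=T_0(u).
\]
As $\psi$ is a trace, $f$ is the symmetric separability element of $U$, and
$r_{\fa}\otimes r_{\fb}$ is that of $V$. Hence $w=r_z$, where $z^{-1}=\fa T_0(\fb)$.
By (F) we have $\psi(uz^{-1})=T_0(u)$, that is, $\psi(u)=T_0(uz)$ for all $u\in U$.

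Now let $c=b\lact a$. By (\ref{ye}) and (\ref{xe}), $bae_2=ce_2$ and
$wce_1=c(1)ze_1$. Therefore
\begin{align*}
\lambda^{-2}T_2(ae_2e_1wb)&=\lambda^{-2}T_2(ce_2e_1w)=\lambda^{-1}T_1(wce_1)\\
&=T_0(c(1)z)=\psi(c(1))=\la a,b\ra.\qedhere
\end{align*}
\end{proof}

In both papers the pairing determines the comultiplications and counits, and these
determine the antipodes. The actions are defined in \cite{KN} by the expressions
$\lambda^{-1}E_{M_1}(bxe_2)$ and $a\1mS(a\2)$. They agree with ours by (\ref{ye}) and
Proposition \ref{actions}.

\end{document}
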